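\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{se}[theorem]{}

\DeclareMathOperator{\sgon}{sgon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\E}{E}
\newcommand{\f}{\varphi}

\begin{document}

\title{A short proof of the combinatorial Li--Yau inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornelissen, Kato and Kool bounded the stable gonality of a graph from below in terms of its first Laplace eigenvalue $\lambda$, its maximal degree $\Delta$ and its number of vertices. We prove their inequality by counting the edges that meet one fiber of a harmonic morphism to a tree. The morphism is never modified, and neither divisors nor treewidth are used.

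The count also improves the denominator in their bound from $\lambda+4(\Delta+1)$ to $\lambda+\Delta+2$. The resulting bound is attained by all complete bipartite graphs.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{gonality} of a curve is the least degree with which it covers the projective line. For a compact Riemann surface, it is at least $1/(8\pi)$ times the product of the area and the first Laplace eigenvalue, by work of Yang and Yau \cite{YY} and Li and Yau \cite{LY}. Cornelissen, Kato and Kool \cite{CKK} found a counterpart for graphs and applied it to Drinfeld modular curves. The part of gonality is then played by the \emph{stable gonality} $\sgon(G)$: the least degree of a finite harmonic morphism to a tree, when one may first subdivide edges of $G$ and attach leaves (see Section \ref{graphs}).

Let $G$ be a connected graph with $|G|\geq 2$ vertices, maximal degree $\Delta_G$ and smallest non-zero Laplace eigenvalue $\lambda_G$. Multiple edges and loops are allowed. The main result of \cite{CKK} (Corollary 5.10) is
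\begin{equation}\label{original}
\sgon(G)\geq \left\lceil \frac{\lambda_G}{\lambda_G+4(\Delta_G+1)}\,|G| \right\rceil .
\end{equation}
We derive the following stronger statement directly from the definitions.

\begin{introtheorem}[= Theorem \ref{main}]\label{A}
For every such graph $G$,
\[
\sgon(G)\geq \left\lceil \frac{\lambda_G}{\lambda_G+\Delta_G+2}\,|G| \right\rceil .
\]
\end{introtheorem}

The idea is to remove a central vertex $x$ from the target tree, so that at most half of the vertices of $G$ lie over each remaining branch. The eigenvalue forces many edges to leave the part of $G$ over each branch. After subdivision, all these edges pass through the fiber over $x$, and each vertex of that fiber can receive at most $\Delta_G$ of them. So the fiber is large.

Weighting the vertices by their degrees gives the corresponding improvement of \cite[Theorem 7.7]{CKK}.

\begin{introtheorem}[= Theorem \ref{normalized}]\label{B}
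If $\tilde\lambda_G$ is the smallest non-zero eigenvalue of the normalized Laplacian, and $\vol(G)$ is the sum of the vertex degrees, then
\[
\sgon(G)\geq \frac{\tilde\lambda_G}{\Delta_G\tilde\lambda_G+\Delta_G+2}\,\vol(G).
\]
\end{introtheorem}

\medskip

The proof of \eqref{original} in \cite{CKK} cuts the tree at a single edge, and must therefore find an edge with many vertices of $G$ on both sides. This leads to three cases. In the hardest one, which occupies Section 6 of that paper, a new refinement, a new tree and a new harmonic morphism are constructed. The shortest other proof that we know goes through treewidth: it combines a theorem of van Dobben de Bruyn and Gijswijt \cite{DG}, as reproved in \cite{BDGS}, with a spectral bound of Gima, Hanaka, Noro, Ono and Otachi \cite{Gima}. It requires a tree decomposition, a separator theorem, a regrouping of components and a complex test function; see Appendix \ref{app}. Both proofs work towards one well-balanced test function. Here each branch is tested separately, however small it is, and the inequalities are added. This makes all of those constructions unnecessary.

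The individual ingredients are not new. Lemma \ref{cut} is the easy half of the discrete Cheeger inequality (cf.\ Alon and Milman \cite{AM}), and Lemma \ref{centroid} is Jordan's centroid \cite{Jordan}. The two kinds of argument are often used together, for instance in work on tree congestion \cite{Ost}. The comparison of a cut in $G$ with the fiber over an edge comes from \cite[Proposition 5.6]{CKK}, and the degrees in the subdivided graph are used in \cite[Section 6]{CKK} to control the new morphism. Dutta and Jensen \cite[Section 3]{DJ} sum an isoperimetric inequality over components to bound the divisorial gonality of a regular graph. Our contribution is the observation that such a sum, taken over the branches of the given tree, already proves the whole theorem.

\section{Graphs, refinements and harmonic morphisms}\label{graphs}

This section recalls the definitions of \cite{CKK}.

\begin{se}
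Graphs are finite and connected, and $G$ has at least two vertices, so that $\lambda_G$ exists. For $U\subseteq\V(G)$, let $\partial U$ be the set of edges of $G$ with exactly one end in $U$. The Laplacian is $L=D-A$, where $D$ is the diagonal matrix of vertex degrees and $A$ is the adjacency matrix; a loop counts twice in both. The kernel of $L$ consists of the constant functions, so for real functions $f$ on $\V(G)$ we have
\begin{equation}\label{rayleigh}
\lambda_G\sum_{v} f(v)^2\leq \langle f,Lf\rangle=\sum_{uv\in\E(G)}\bigl(f(u)-f(v)\bigr)^2
\quad\text{whenever}\quad \sum_v f(v)=0 .
\end{equation}
\end{se}

\begin{se}\label{subdivision}
A \emph{refinement} $G'$ of $G$ is the result of finitely many steps, each of which subdivides an edge or attaches a leaf. Thus $G'$ consists of a subdivision $H$ of $G$ with trees attached. In $H$, the edges of $G$ are replaced by edge-disjoint paths (closed ones, for loops). The vertices of $G$ keep their degree in $H$, and all other vertices of $H$ have degree $2$ in $H$.
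\end{se}

\begin{definition}
A \emph{finite harmonic morphism} $\f\colon G'\to T$ to a tree $T$ sends vertices to vertices, and each edge with ends $u,v$ to an edge with ends $\f(u),\f(v)$. It comes with a positive integer $r(e)$ for each edge $e$ of $G'$, subject to the following condition: for every vertex $v$ of $G'$, the sum
\[
m(v)=\sum_{e\ni v,\ \f(e)=e'} r(e)
\]
is the same for all edges $e'$ of $T$ at $\f(v)$. The \emph{degree} of $\f$ is
\[
\deg\f=\sum_{\f(v)=x}m(v)=\sum_{\f(e)=e'}r(e)\qquad (x\in\V(T),\ e'\in\E(T)).
\]
The two sums agree when $x$ is an end of $e'$, and hence always, as $T$ is connected. The \emph{stable gonality} $\sgon(G)$ is the least value of $\deg\f$ over all refinements $G'$ of $G$, all trees $T$ and all such $\f$.
\end{definition}

\begin{se}\label{fibers}
Every vertex $v$ of $G'$ lies on some edge $e$, so $m(v)\geq r(e)\geq 1$. Hence \emph{at most $\deg\f$ vertices lie over any vertex of $T$, and at most $\deg\f$ edges lie over any edge of $T$.} This is all that we use of harmonicity.
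\end{se}

\section{Counting edges at a central fiber: proof of Theorem \ref{A}}\label{proof}

We need two classical facts, one about graphs and one about trees.

\begin{lemma}\label{cut}
If $n=|G|$ and $U\subseteq\V(G)$, then $\lambda_G\,|U|\,(n-|U|)\leq n\,|\partial U|$.
\end{lemma}

\begin{proof}
Apply \eqref{rayleigh} to $f=\mathbf 1_U-|U|/n$, for which $\sum_v f(v)^2=|U|(n-|U|)/n$.
\end{proof}

\begin{lemma}\label{centroid}
For any map $\f$ from $\V(G)$ to the vertices of a tree $T$, there is a vertex $x$ of $T$ such that at most half of the vertices of $G$ are sent to any one component of $T-x$.
\end{lemma}

\begin{proof}
Choose $x$ to minimize $\sum_{v\in\V(G)}\dist(x,\f(v))$. Suppose that $a$ vertices are sent to some component of $T-x$. Moving $x$ to its neighbor in that component lowers $a$ terms by one and raises the other $|G|-a$ terms by one. By minimality, $a\leq |G|-a$.
\end{proof}

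\begin{theorem}[= Theorem \ref{A}]\label{main}
Every graph $G$ with at least two vertices satisfies
\[
\sgon(G)\geq \left\lceil \frac{\lambda_G}{\lambda_G+\Delta_G+2}\,|G| \right\rceil .
\]
In particular, \eqref{original} holds.
\end{theorem}

\begin{proof}
If $\Delta_G=1$, then $G$ is a single edge and the bound is $\lceil 4/5\rceil=1$. So assume $\Delta_G\geq 2$. Let $\f\colon G'\to T$ be a finite harmonic morphism of degree $d=\sgon(G)$ from a refinement of $G$ to a tree. The subdivision $H\subseteq G'$ from \ref{subdivision} then has maximal degree $\Delta_G$.

Choose $x$ as in Lemma \ref{centroid}. Let $T_1,\dots,T_k$ be the components of $T-x$, and let $e_i$ be the edge joining $T_i$ to $x$. Put
\[
V_i=\V(G)\cap\f^{-1}(T_i),\qquad n_i=|V_i|,\qquad n=|G|,
\]
and let $b_i$ be the number of edges of $H$ over $e_i$. Then $n_i\leq n/2$ by the choice of $x$, and $b_i\leq d$ by \ref{fibers}.

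The fiber $\f^{-1}(x)$ has at most $d$ vertices. It contains every vertex of $G$ that lies in no $V_i$, and it contains an end of every edge of $H$ that lies over some $e_i$. Therefore
\begin{equation}\label{count}
n-d\leq\sum_i n_i\leq n\qquad\text{and}\qquad \sum_i b_i\leq \Delta_G\, d .
\end{equation}

An edge in $\partial V_i$ is replaced in $H$ by a path whose image starts in $T_i$ and ends outside $T_i$, so this path contains an edge over $e_i$. Different edges give edge-disjoint paths, hence $|\partial V_i|\leq b_i$. By Lemma \ref{cut},
\begin{equation}\label{branch}
\lambda_G\, n_i\leq \frac{n}{n-n_i}\,b_i=b_i+\frac{n_i}{n-n_i}\,b_i\leq b_i+\frac{2n_i}{n}\,d .
\end{equation}
Summing over $i$ and using \eqref{count} gives
\[
\lambda_G\,(n-d)\leq \Delta_G\,d+2d .
\]
Since $d$ is an integer, this is the claim.
\end{proof}

\section{Discussion of the bound, and proof of Theorem \ref{B}}

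\begin{remark}
The obstacle noted in \cite[Remark 5.8]{CKK} is that the immediate estimate depends on the vertex degrees of $T$. Indeed, $b_i\leq d$ only gives $\sum_i b_i\leq kd$. In \eqref{count} the same edges are counted at their ends over $x$, and the number $k$ of branches drops out. For this it matters that we count in $H$, since the degrees in $G'$ are unbounded.
\end{remark}

\begin{remark}
To obtain only \eqref{original}, one may replace \eqref{branch} by $\lambda_G n_i\leq 2b_i$. This gives $\lambda_G(n-d)\leq 2\Delta_G d$ without using the bound on the fibers over edges.
\end{remark}

The authors of \cite{CKK} note that they know no interesting case of equality in \eqref{original}. Theorem \ref{A} is sharp for the families in their Examples 7.1 and 7.2, as follows.

\begin{example}
Let $B_m$ consist of two vertices joined by $m\geq 3$ edges. Then $\lambda_{B_m}=2m$ and $\Delta_{B_m}=m$, so Theorem \ref{A} gives $\sgon(B_m)\geq\lceil 4m/(3m+2)\rceil=2$, whereas \eqref{original} gives $1$. Equality holds: subdividing every edge once yields $K_{2,m}$, which has a morphism of degree $2$ to a tree by the next example.
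\end{example}

\begin{example}\label{bipartite}
The complete bipartite graph $K_{a,b}$ with $1\leq a\leq b$ and $b\geq 2$ has first eigenvalue $a$ and maximal degree $b$. Hence
\[
\sgon(K_{a,b})\geq\left\lceil\frac{a(a+b)}{a+b+2}\right\rceil=\left\lceil a-\frac{2a}{a+b+2}\right\rceil=a .
\]
Conversely, send the class of size $a$ to the center of a star with $b$ leaves, and the other class bijectively to the leaves, with all $r(e)=1$. This is a finite harmonic morphism of degree $a$. The value $\sgon(K_{a,b})=a$ also follows from \cite{DG}.
\end{example}

Finally, put $\vol(U)=\sum_{v\in U}\deg(v)$ for $U\subseteq\V(G)$, with degrees taken in $G$. Let $\tilde\lambda_G$ be the smallest non-zero eigenvalue of the normalized Laplacian $D^{-1/2}LD^{-1/2}$.

\begin{theorem}[= Theorem \ref{B}]\label{normalized}
Every graph $G$ with at least two vertices satisfies
\[
\sgon(G)\geq \frac{\tilde\lambda_G}{\Delta_G\tilde\lambda_G+\Delta_G+2}\,\vol(G).
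\]
\end{theorem}

\begin{proof}
For a single edge the right hand side is $4/5$, so assume $\Delta_G\geq 2$. This time, write $n=\vol(G)$. We have $\tilde\lambda_G\sum_v\deg(v)f(v)^2\leq\langle f,Lf\rangle$ whenever $\sum_v\deg(v)f(v)=0$. For $f=\mathbf 1_U-\vol(U)/n$, this reads
\[
\tilde\lambda_G\vol(U)\,(n-\vol(U))\leq n\,|\partial U| .
\]
Take $\f$ and $d$ as in the proof of Theorem \ref{main}, and choose $x$ to minimize $\sum_{v\in\V(G)}\deg(v)\dist(x,\f(v))$. Define $V_i$ and $b_i$ as before, and put $n_i=\vol(V_i)$. Moving $x$ along $e_i$ changes the minimized sum by $n-2n_i$, so $n_i\leq n/2$. The estimates $|\partial V_i|\leq b_i\leq d$ and $\sum_i b_i\leq\Delta_G d$ hold for any choice of $x$. Hence \eqref{branch} holds with $\tilde\lambda_G$ in place of $\lambda_G$. The vertices of $G$ over $x$ have total volume at most $\Delta_G d$, so $n-\Delta_G d\leq\sum_i n_i\leq n$. Summing over $i$ gives $\tilde\lambda_G(n-\Delta_G d)\leq(\Delta_G+2)d$.
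\end{proof}

\appendix
\section{Other approaches in the literature}\label{app}

Nothing in this appendix is used in the proofs above.

\begin{se}
The inequality \eqref{original} can be assembled from known results on the treewidth $\tw(G)$, in four steps.
\begin{enumerate}
\item[(i)] One has $\sgon(G)\geq\tw(G)$. This was proved in \cite{DG} with divisors and brambles. Bodlaender, van Dobben de Bruyn, Gijswijt and Smit \cite[Section 5.2]{BDGS} gave a direct proof: they subdivide $T$, construct a tree decomposition of $G'$ on it, and pass from $G'$ to $G$.
\item[(ii)] By Robertson and Seymour \cite{RS}, there is a set $S$ of at most $\tw(G)+1$ vertices such that each component of $G-S$ has at most $(|G|-|S|)/2$ vertices.
\item[(iii)] These components can be grouped into three classes that obey the same size bound.
\item[(iv)] The sizes of the classes are the side lengths of a (possibly degenerate) triangle. The directions of its sides define a complex test function of mean zero that vanishes on $S$.
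\end{enumerate}
Steps (ii)--(iv) are the argument of \cite{Gima}, which improves on Chandran and Subramanian \cite{CS} and applies equally to multiple edges. The outcome is
\begin{equation}\label{viatw}
\sgon(G)\geq\frac{\lambda_G}{\lambda_G+\Delta_G}\,|G|-1 .
\end{equation}
This implies \eqref{original}, because $\sgon(G)+1\leq 2\sgon(G)$ and $\lambda_G\leq 2\Delta_G$.

The proof in Section \ref{proof} constructs no tree decomposition and needs no regrouping. It uses the centroid of $T$ itself in place of (ii), and indicator functions in place of (iv). Numerically, neither of Theorem \ref{A} and \eqref{viatw} dominates the other. The bound \eqref{viatw} is larger for big expanders of bounded degree, while it misses the true value by one in Example \ref{bipartite}.
\end{se}

\begin{se}
There are also spectral lower bounds for \emph{divisorial} gonality. Amini and Kool \cite{AK} treat metric graphs, using brambles and tree decompositions. Dutta and Jensen \cite{DJ} treat a fixed graph, without refinements, using chip-firing and separators. Our argument starts from a map to a tree, and we make no claim about divisorial gonality.
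\end{se}

\end{document}
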